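\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Seen}{\mathsf{Seen}}
\newcommand{\Allow}{\mathsf{Allow}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\title{A Short Proof of Decidability for POMDPs with $\omega$-Regular
Objectives under Finite-memory Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
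\maketitle

\begin{abstract}
Chatterjee, Chmel\'{\i}k and Tracol proved that it is EXPTIME-complete to
decide whether a partially observable Markov decision process (POMDP) has a
finite-memory strategy that satisfies a parity objective with probability~1
(resp.\ positive probability), and that exponential memory suffices.
We give a short proof of this theorem.
Each memory state is replaced by a table that lists, for every state from
which it wins, the colors that can still be seen.
The tables that survive a simple deletion procedure form the memory of a
strategy that wins whenever some finite-memory strategy does.
One argument covers both winning modes, and both parity and Muller objectives.
With $n$ states and $d$ colors it gives memory $(d+1)^n$ for parity objectives
and $2^{dn}$ for Muller objectives, improving the original bounds.
\end{abstract}

\section{Introduction}

\noindent{\bf POMDPs and $\omega$-regular objectives.}
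In a partially observable Markov decision process (POMDP), a controller steers
a finite probabilistic system while seeing only an observation of its state.
Requirements on the long-run behavior are usually $\omega$-regular, and after a
product with a deterministic automaton they take the following form.
The states are colored, and the outcome of a play is determined by the colors
that recur forever.
A \emph{Muller} objective lists the acceptable sets of recurring colors.
In a \emph{parity} objective the colors are integers, called priorities, and
the least recurring one has to be even.

\smallskip\noindent{\bf Qualitative analysis.}
A strategy is \emph{almost-sure winning} if it meets the objective with
probability~1, and \emph{positive winning} if it does so with nonzero
probability.
For unrestricted strategies, existence is undecidable in both modes, already
with two priorities~\cite{BBG08}.
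This paper is about strategies with finite memory, where no bound on the memory
is given in advance.

\smallskip\noindent{\bf Previous results.}
Chatterjee, Chmel\'{\i}k and Tracol~\cite{CCT} showed that for such strategies
both problems are EXPTIME-complete for parity objectives, and they bounded the
memory needed for parity and Muller objectives (Table~\ref{tab:bounds}).
Their proof has about thirty lemmas, in three stages.
The first merges memory states using a belief, a recurrence bit for each state,
and a family of color sets of recurrent classes for each state.
The second reduces parity objectives to two priorities by three
transformations of the POMDP.
The third builds an auxiliary POMDP of exponential size and solves safety and
reachability problems in it.
Chatterjee, Chmel\'{\i}k, Gupta and Kanodia~\cite{CCGK15} keep these stages,
and observe that part of the annotation can be dropped for coB\"uchi
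objectives.

A second route works more generally for games against a perfectly informed
opponent.
Nain and Vardi~\cite{NV13} obtained a 2EXPTIME bound, which Chatterjee, Doyen,
Nain and Vardi~\cite{CDNV14} lowered to EXPTIME.
That proof passes by gadgets to three-player parity games, and then to the
emptiness problem for alternating parity tree automata.

\smallskip\noindent{\bf Our contributions.}
We prove the results of~\cite{CCT} directly, with no reduction between
objectives, no auxiliary POMDP or game, and no automata theory.
Let $S$ be the set of states and $d$ the number of colors.
\begin{enumerate}
\item \emph{(Strategy complexity).}
In both winning modes, if finite memory suffices, then $(d+1)^{|S|}$ memory
states suffice for parity objectives and $2^{d|S|}$ for Muller objectives
(Theorem~\ref{thm:memory}).
Two short examples show that beliefs are not enough and that exponential memory
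is needed.
\item \emph{(Computational complexity).}
A winning strategy is found, if there is one, in time polynomial in these
bounds and in the input.
Hence both problems are EXPTIME-complete, for Muller objectives as well as for
parity objectives (Theorem~\ref{thm:time}).
\end{enumerate}
The upper bounds rest only on the basic theorem about recurrent classes of
finite Markov chains.
As in~\cite{CCT}, EXPTIME-hardness is taken from~\cite{CDH10}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Memory} & \multicolumn{2}{c|}{Time}\\
\cline{2-5}
Objective & \cite{CCT} & This paper & \cite{CCT} & This paper\\
\hline\hline
Parity & $2^{3d|S|}$ & $(d+1)^{|S|}$ & $2^{O(d|S|)}$ & $(d+1)^{O(|S|)}$\\
\hline
Muller & $2^{2|S|}\cdot 2^{2^d|S|}$ & $2^{d|S|}$ & $2^{O(d!\,d^2|S|)}$
 & $2^{O(d|S|)}$\\
\hline
\end{tabular}
\caption{Upper bounds for almost-sure and positive winning with finite memory.
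Factors polynomial in the input size are omitted from the running times.}
\label{tab:bounds}
\end{table}

\smallskip\noindent{\em Technical contributions.}
Instead of recording recurrent classes, we record the set of \emph{all colors
that can still be reached}.
On a recurrent class this is the color set of the class, so nothing is lost.
The gain is that a claimed value is easy to certify.
That no other color can occur is checked on single transitions.
That each claimed color does occur is witnessed by a path, and paths survive
when memory states are merged or transitions are added.
So there is a largest set of mutually justified claims.
It is the memory of the winning strategy, and computing it is the whole
algorithm.

Several ingredients come from earlier work.
Merging memory states that agree on an annotation of the states, and playing
uniformly afterwards, is the starting point of~\cite{CCT}.
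Chatterjee and Chmel\'{\i}k~\cite{CC13} include in such an annotation the
states from which a memory state wins almost surely.
Greatest fixpoints with allowed actions are the usual tool for B\"uchi
objectives~\cite{CDHR07,BBG08}.
Positive winning is reduced to reaching an almost-sure winning state
in~\cite{CDH10}, for safety and coB\"uchi objectives.
Finally, our argument has the shape of filtration~\cite{FL79} followed by
elimination of unfulfilled eventualities~\cite{Pratt79} in dynamic logic.

\section{Definitions}

We write $\distr(X)$ for the probability distributions on a finite set $X$, and
$\Supp(\mu)$ for the support of $\mu\in\distr(X)$.
The model is that of~\cite{CCT}.

\begin{definition}[POMDP]
A POMDP $G=(S,A,\delta,\Obs,\gamma,s_0)$ has finite nonempty sets $S$ of
states, $A$ of actions and $\Obs$ of observations, a transition function
$\delta:S\times A\to\distr(S)$, an observation function $\gamma:S\to\Obs$, and
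an initial state $s_0$.
The \emph{graph of $G$} has an edge $s\to t$ when $\delta(s,a)(t)>0$ for some
action $a$.
\end{definition}

\begin{definition}[Finite-memory strategies]
A finite-memory strategy $\sigma=(\sigma_u,\sigma_n,M,m_0)$ has a finite set
$M$ of memory states, an initial memory state $m_0$, an action function
$\sigma_n:M\to\distr(A)$, and an update function
$\sigma_u:M\times\Obs\times A\to\distr(M)$.
It defines a Markov chain $G\restr\sigma$ on $S\times M$.
From $(s,m)$, the chain draws $a$ from $\sigma_n(m)$, then $t$ from
$\delta(s,a)$, then $m'$ from $\sigma_u(m,\gamma(t),a)$, and moves to $(t,m')$.
\end{definition}

\smallskip\noindent{\bf Objectives.}
Let $D$ be a set of $d$ colors, and let $\Inf(\rho)$ be the set of states that
a play $\rho$ visits infinitely often.
A \emph{Muller} objective is given by $\col:S\to D$ and $\calf\subseteq 2^D$,
and asks that $\col(\Inf(\rho))\in\calf$.
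A \emph{parity} objective is given by $p:S\to D$ with $D\subseteq\mathbb{N}$,
and asks that $\min p(\Inf(\rho))$ be even.

To treat the two together, give each state a nonempty set $\kappa(s)$ of
colors, and put $\kappa(U)=\bigcup_{s\in U}\kappa(s)$ for $U\subseteq S$.
\begin{itemize}
\item \emph{(Muller).} Let $\kappa(s)=\set{\col(s)}$.
\item \emph{(Parity).} Let $\kappa(s)=\set{c\in D\mid c\geq p(s)}$, and let
$\calf$ consist of the nonempty subsets of $D$ with even minimum.
\end{itemize}
In both cases the objective is $\kappa(\Inf(\rho))\in\calf$.
The members of $\Lambda=\set{\kappa(U)\mid U\subseteq S}$ are called
\emph{labels}; one of them is $\emptyset$.
We have $|\Lambda|\leq 2^d$ for Muller objectives.
For parity objectives a nonempty label is determined by its minimum, so
$|\Lambda|\leq d+1$.

\smallskip\noindent{\bf Winning modes.}
The strategy $\sigma$ is \emph{almost-sure winning} (resp.\ \emph{positive
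winning}) if the chain $G\restr\sigma$, started at $(s_0,m_0)$, satisfies the
objective with probability~1 (resp.\ with positive probability).

We use the following result only for the hardness half of
Theorem~\ref{thm:time}.

\begin{theorem}[{\cite[Section~4 and Theorem~6]{CDH10}}]\label{thm:known}
Given a POMDP and a set $T$ of states, it is EXPTIME-hard to decide whether
some observation-based strategy reaches $T$ with probability~1.
It is also EXPTIME-hard to decide whether some observation-based strategy
avoids $T$ forever with positive probability.
In both cases, if such a strategy exists, then one with finite memory exists.
\end{theorem}

\noindent
(In~\cite{CDH10} the action may also depend on the current observation.
Storing that observation in the memory gives a strategy of our form.)

\section{Strategy Complexity for Muller and Parity Objectives}

We recall what is needed about Markov chains, illustrate on an example what the
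memory has to record, and then prove the upper and lower bounds.

\subsection{Recurrent classes of Markov chains}

Consider a directed graph whose vertices are pairs with first component in $S$.
For a set $C$ of vertices, $\kappa(C)$ means $\kappa$ of the set of their first
components.
For a vertex $v$, let
\[
\Seen(v)=\kappa(\set{w\mid w\text{ is reachable from }v}),
\]
where $v$ counts as reachable from itself.

We view $G\restr\sigma$ as such a graph, with the transitions of positive
probability as edges.
Its \emph{recurrent classes} are the strongly connected components that no edge
leaves.
From every vertex some recurrent class is reachable, and the vertices reachable
from a vertex of a recurrent class $C$ are exactly those of $C$.
Call a vertex \emph{winning} if the chain started there satisfies the objective
with probability~1.

\begin{lemma}\label{lem:chain}
Let $v$ be a vertex of $G\restr\sigma$.
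\begin{enumerate}
\item The vertex $v$ is winning iff $\kappa(C)\in\calf$ for all recurrent
classes $C$ reachable from $v$.
In particular, every vertex reachable from a winning vertex is winning.
\item The objective has positive probability from $v$ iff a path with at least
one edge leads from $v$ to a winning vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
In a finite Markov chain, the set of vertices visited infinitely often is
almost surely a recurrent class, and each reachable recurrent class occurs with
positive probability~\cite[Chapter~10]{BK08}.
This gives item~1.
It also shows that the objective has positive probability iff some reachable
recurrent class $C$ has $\kappa(C)\in\calf$.
The vertices of such a class are winning, and a path into $C$ can be prolonged
inside $C$.
Conversely, such a class is reachable from every winning vertex.
\end{proof}

\subsection{Beliefs do not suffice}

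The \emph{belief} is the set of states consistent with the actions and
observations so far.
A \emph{belief-based stationary} strategy chooses its distribution over actions
as a function of the belief.
Such strategies were shown to be insufficient in~\cite{CCT}.
Here is a smaller example in the same spirit.

\begin{example}\label{ex:belief}
The states are $s_0,x,y,z$, the last three sharing one observation, and the
actions are $a,b$.
From $s_0$ and from $z$, both actions lead to a uniformly random state of
$\set{x,y,z}$.
The other transitions are deterministic:
\[
x\step{a}y,\qquad y\step{b}x,\qquad x\step{b}z,\qquad y\step{a}z.
\]
The states $x,y$ have priority~2, and $s_0,z$ have priority~1.

From the first step on, the belief is always $\set{x,y,z}$, so a belief-based
stationary strategy keeps using one distribution.
If its support contains $a$, the chain has the path $x\to y\to z$; otherwise it
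has the path $y\to x\to z$.
Either way $z$ recurs almost surely, and the objective has probability~0.

Now alternate $a$ and $b$, with the next action as memory state.
The set $\set{(x,a),(y,b)}$ is a recurrent class and is reachable from every
vertex, so this strategy is almost-sure winning.
Observe that $\Seen$ is $\set{2}$ at $(x,a)$ and $(y,b)$, and $\set{1,2}$
elsewhere.
Thus $\Seen$ tells the two memory states apart, although the belief does not.
\qed
\end{example}

\subsection{Upper bound on memory}

\noindent{\bf Overview of the proof.}
We define \emph{forecasts}, and say when a set of forecasts is \emph{stable}.
The largest stable set is the memory of a strategy whose forecasts all come
true (Lemma~\ref{lem:sound}).
Conversely, every finite-memory strategy yields a stable set
(Lemma~\ref{lem:complete}).

\begin{definition}[Forecasts]\label{def:forecast}
A \emph{forecast} is a function $f:S\to\Lambda$ such that
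$\kappa(s)\subseteq f(s)$ whenever $f(s)\neq\emptyset$.
The \emph{label} of the pair $(s,f)$ is $f(s)$, and the pair is \emph{active}
if its label is nonempty.
For forecasts $f,g$, an action $a$ and an observation $o$, we write
$f\step{a,o}g$ if
\begin{equation}\label{eq:step}
\emptyset\neq g(t)\subseteq f(s)
\quad\text{for all $s,t$ with $f(s)\neq\emptyset$, $\delta(s,a)(t)>0$ and
$\gamma(t)=o$.}
\end{equation}
\end{definition}

An active pair $(s,f)$ is to be read as the claim ``if the current state is
$s$, then we win almost surely, and the colors that may still be seen are those
in $f(s)$''.
An inactive pair claims nothing.

\begin{definition}[Forecast graph]
Let $W$ be a set of forecasts.
\begin{itemize}
\item \emph{(Allowed actions).} For $f\in W$, let $\Allow_W(f)$ be the set of
actions $a$ such that for every $o\in\Obs$ there is $g\in W$ with
$f\step{a,o}g$.
\item \emph{(Graph).} The graph $H_W$ has vertex set $S\times W$.
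It has an edge $(s,f)\to(t,g)$ if some $a\in\Allow_W(f)$ satisfies
$\delta(s,a)(t)>0$ and $f\step{a,\gamma(t)}g$.
\end{itemize}
\end{definition}

\begin{definition}[Stable sets]
A forecast $f\in W$ is \emph{justified in $W$} if $\Allow_W(f)\neq\emptyset$
and every active pair $(s,f)$ satisfies the following two conditions in $H_W$:
\begin{enumerate}
\item[(J1)] $f(s)\subseteq\Seen(s,f)$;
\item[(J2)] some vertex with label in $\calf$ is reachable from $(s,f)$.
\end{enumerate}
The set $W$ is \emph{stable} if all its members are justified in $W$.
\end{definition}

\smallskip\noindent{\bf The largest stable set and its strategy.}
Enlarging $W$ only adds allowed actions, vertices and edges.
Therefore
\begin{equation}\label{eq:mono}
\text{a forecast that is justified in $W$ is justified in every $W'\supseteq W$.}
\end{equation}
So the union $W^*$ of all stable sets is stable.
Let $\zero$ be the forecast that is $\emptyset$ everywhere.
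It has no active pair, and $\zero\step{a,o}g$ holds vacuously for all $a,o,g$.
Hence $\set{\zero}$ is stable, $\zero\in W^*$, and $\Allow_{W^*}(\zero)=A$.

Let $\sigma^*$ be the following strategy with memory set $W^*$; its initial
memory state will be chosen later.
In memory state $f$ it plays uniformly from $\Allow_{W^*}(f)$.
After an allowed action $a$ and an observation $o$, it moves uniformly to one
of the $g\in W^*$ with $f\step{a,o}g$.
Both sets are nonempty, and the update after other actions is arbitrary.
By construction, the graph of $G\restr\sigma^*$ is $H_{W^*}$.

\begin{lemma}[Soundness]\label{lem:sound}
Every active vertex of $G\restr\sigma^*$ is winning.
\end{lemma}
\begin{proof}
Let $C$ be a recurrent class reachable from an active vertex.
By~\eqref{eq:step}, along a path that starts at an active vertex the label
stays nonempty and can only shrink.
Since $C$ is strongly connected, all its vertices have the same label
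$L\neq\emptyset$.
Definition~\ref{def:forecast} gives $\kappa(C)\subseteq L$.
No path leaves $C$, so (J1) gives $L\subseteq\kappa(C)$, and (J2) gives
$L\in\calf$.
Thus $\kappa(C)\in\calf$, and Lemma~\ref{lem:chain}(1) applies.
\end{proof}

Let $\Win$ be the set of states $s$ such that $f(s)\neq\emptyset$ for some
$f\in W^*$.

\begin{lemma}[Completeness]\label{lem:complete}
Let $\sigma$ be a finite-memory strategy.
If $(s,m)$ is winning in $G\restr\sigma$, then $s\in\Win$.
\end{lemma}
\begin{proof}
For each memory state $m$ of $\sigma$, define a forecast $f_m$ by
\[
f_m(s)=
\begin{cases}
\Seen(s,m) & \text{if $(s,m)$ is winning in $G\restr\sigma$,}\\
\emptyset & \text{otherwise.}
\end{cases}
\]
Then $(s,f_m)$ is active iff $(s,m)$ is winning.
So it suffices to show that $W=\set{f_m\mid m\in M}$ is stable.

\smallskip\noindent{\em Transitions.}
Let $a\in\Supp(\sigma_n(m))$, $o\in\Obs$ and $m'\in\Supp(\sigma_u(m,o,a))$.
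For $s,t$ as in~\eqref{eq:step} with $f=f_m$, the vertex $(s,m)$ is winning and
has an edge to $(t,m')$.
Hence $(t,m')$ is winning and $\Seen(t,m')\subseteq\Seen(s,m)$.
This proves $f_m\step{a,o}f_{m'}$.
Such an $m'$ exists for every $o$, so $\Allow_W(f_m)$ contains the nonempty set
$\Supp(\sigma_n(m))$.
It follows that the map $(s,m)\mapsto(s,f_m)$ sends edges of $G\restr\sigma$ to
edges of $H_W$, and hence paths to paths.

\smallskip\noindent{\em Paths.}
Let $(s,f_m)$ be active.
Each color of $f_m(s)$ is seen on some path from $(s,m)$, and so also on the
image of that path.
This is (J1).
Some path from $(s,m)$ ends at a vertex $(t,m')$ of a recurrent class $C$.
By Lemma~\ref{lem:chain}(1), this vertex is winning and
$f_{m'}(t)=\kappa(C)\in\calf$.
The image of this path gives (J2).
\end{proof}

The two winning modes now differ only in the initial memory state.

\begin{lemma}\label{lem:modes}
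\begin{enumerate}
\item A finite-memory almost-sure winning strategy exists iff $s_0\in\Win$.
In that case $\sigma^*$ is almost-sure winning when started in any $f\in W^*$
with $f(s_0)\neq\emptyset$.
\item A finite-memory positive winning strategy exists iff the graph of $G$ has
a path with at least one edge from $s_0$ to $\Win$.
In that case $\sigma^*$ is positive winning when started in $\zero$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 is Lemmas~\ref{lem:sound} and~\ref{lem:complete}.
For item~2, let $\sigma$ be positive winning.
By Lemma~\ref{lem:chain}(2), a path with at least one edge leads from
$(s_0,m_0)$ to a winning vertex.
Its first components form a path in the graph of $G$, which ends in $\Win$ by
Lemma~\ref{lem:complete}.
Conversely, let $s_0,\dots,s_k$ be a path with $k\geq1$, and let $g\in W^*$
have $g(s_k)\neq\emptyset$.
Then $(s_0,\zero),\dots,(s_{k-1},\zero),(s_k,g)$ is a path in
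$G\restr\sigma^*$.
Its last vertex is winning by Lemma~\ref{lem:sound}, so
Lemma~\ref{lem:chain}(2) applies.
\end{proof}

\subsection{Lower bound on memory}

Exponential lower bounds are proved in~\cite{CDH10} for strategies with
deterministic memory updates.
Since our updates may be randomized, we include a proof.
It adapts the familiar automaton for the $n$-th letter from the end.

\begin{example}\label{ex:lower}
Let $n\geq1$ and $A=\set{0,1}$.
The $4n+4$ states are $s_0$, an absorbing state $\bot$, \emph{idle} states
$(0,x)$, and states $(k,b,x)$ with $1\leq k\leq n$, where $b,x\in\set{0,1}$.
The states $s_0$ and $\bot$ have their own observations, and every other state
shows its last component $x$.
Each step draws a fresh uniform bit $x'$.
\begin{itemize}
\item From $s_0$ and from idle states, both actions lead to $(0,x')$ or
$(1,x',x')$, with equal probability.
\item From $(k,b,x)$ with $k<n$, both actions lead to $(k+1,b,x')$.
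\item From $(n,b,x)$, action $b$ leads to $(0,x')$ and the other action leads
to $\bot$.
\end{itemize}
The state $\bot$ has priority~1 and all others have priority~2.
In state $(k,b,x)$ the bit $b$ is the $k$-th most recent observation.
So storing the last $n$ bits and playing the oldest is almost-sure winning.

Let $\sigma$ be any finite-memory positive winning strategy.
Then $G\restr\sigma$ has a recurrent class $C$ that avoids $\bot$, and $C$
contains a vertex $(u,m)$ with $u$ idle.
For each memory state $q$, fix an action $\alpha(q)\in\Supp(\sigma_n(q))$, and
for each bit $x$ fix $q\cdot x\in\Supp(\sigma_u(q,x,\alpha(q)))$.
Extend the notation $q\cdot x$ to words.
Let $w\in\set{0,1}^n$ and $1\leq i\leq n$.
From $(u,m)$ the chain can produce the observations $w0^{i-1}$, leaving the
idle states at step $i$, and arrive at a state $(n,w_i,x)$ with memory
$m\cdot w0^{i-1}$.
As $C$ avoids $\bot$, we must have $\alpha(m\cdot w0^{i-1})=w_i$.
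Thus $m\cdot w$ determines $w$, and $\sigma$ has at least $2^n$ memory states.
\qed
\end{example}

\begin{theorem}\label{thm:memory}
Let $G$ be a POMDP with an objective over $d$ colors, and suppose that it has a
finite-memory almost-sure (resp.\ positive) winning strategy.
\begin{enumerate}
\item For a parity objective, there is such a strategy with at most
$(d+1)^{|S|}$ memory states.
\item For a Muller objective, there is such a strategy with at most $2^{d|S|}$
memory states.
\item Already for two priorities, $2^{\Omega(|S|)}$ memory states may be
necessary, and there may be no such strategy that is belief-based stationary.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:modes} we may use $\sigma^*$, which has
$|W^*|\leq|\Lambda|^{|S|}$ memory states.
Item~3 is shown by Examples~\ref{ex:lower} and~\ref{ex:belief}.
\end{proof}

\section{Computational Complexity for Muller and Parity Objectives}

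It remains to compute $W^*$.
For Muller objectives, $\calf$ may be given in any form that has a
polynomial-time membership test, such as a list or a Boolean formula.

\smallskip\noindent{\bf The algorithm.}
Start with the set $W$ of all forecasts.
As long as some $f\in W$ is not justified in $W$, delete it.

\begin{lemma}\label{lem:algo}
The algorithm returns $W^*$, in time polynomial in $N=|\Lambda|^{|S|}$ and the
size of the input.
\end{lemma}
\begin{proof}
While $W\supseteq W^*$, every member of $W^*$ is justified in $W$
by~\eqref{eq:mono}, and so is not deleted.
Thus the final set contains $W^*$.
It is stable, so it equals $W^*$.

The labels can be listed by going through the $2^{|S|}\leq N$ subsets of $S$.
There are at most $N$ forecasts, and hence at most $N$ deletions.
In each round we build $H_W$, which has at most $|S|\cdot N$ vertices, and test
(J1) and (J2) by one graph search from each vertex.
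\end{proof}

\begin{theorem}\label{thm:time}
Consider the problem of deciding whether a POMDP has a finite-memory
almost-sure (resp.\ positive) winning strategy for an objective over $d$
colors.
\begin{enumerate}
\item Up to a factor polynomial in the input size, the problem can be solved,
and a winning strategy constructed when there is one, in time $(d+1)^{O(|S|)}$
for parity objectives and $2^{O(d|S|)}$ for Muller objectives.
\item The problem is EXPTIME-complete, for parity objectives and for Muller
objectives.
\end{enumerate}
\end{theorem}
\begin{proof}
Compute $W^*$ by Lemma~\ref{lem:algo}, test the condition of
Lemma~\ref{lem:modes}, and output $\sigma^*$ with the initial memory state
given there.
This proves item~1.
Since $|\Lambda|\leq2^{|S|}$, we always have $N\leq2^{|S|^2}$, so the problem
is in EXPTIME.

For hardness, take an instance of Theorem~\ref{thm:known} and make the states
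of $T$ absorbing.
Under every strategy, the probability of reaching $T$ is unchanged.
Reaching $T$ is now the parity objective with priority~2 on $T$ and~1
elsewhere, and avoiding $T$ is the one with these priorities exchanged.
Both are also Muller objectives with two colors.
By the last sentence of Theorem~\ref{thm:known}, restricting to finite memory
does not change the answer.
\end{proof}

\begin{remark}
Since $d+1\leq2^d$, Theorems~\ref{thm:memory} and~\ref{thm:time} imply all the
memory and complexity bounds in Theorems~2, 3 and~4 of~\cite{CCT}, with
$\sigma^*$ as the witness in place of the projected strategy used there.
The finiteness of the given strategy enters Lemma~\ref{lem:complete} through
the fact that a recurrent class can be reached from every vertex.
This can fail with infinite memory, where the problems are undecidable.
\end{remark}

\end{document}
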